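# Strength of convergence and multiplicities of induced representations with arbitrary isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archbold and an Huef proved that $k$-times convergence in an orbit space is equivalent to a lower bound on the multiplicity of induced representations, and to accumulation of measure. They assumed an abelian group, convergent stabilisers, a compact limit stabiliser and a locally closed limit orbit. We prove the first equivalence for all second countable locally compact Hausdorff groupoids with a Haar system, assuming only that the isotropy group at the limit point is amenable. When the isotropy groups converge, we prove both equivalences with no restriction on those groups. The main tool is an exact multiplicity formula for representations induced from arbitrary irreducible representations of isotropy groups. The formula also determines the topology of the primitive ideal space of every amenable groupoid in this class.

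## 1. Introduction

Throughout, $\mathcal G$ is a second countable locally compact Hausdorff groupoid with unit space $X$ and right Haar system $(\lambda_x)$, and $A=C^*(\mathcal G)$. The main example is a transformation groupoid $G\ltimes X$, for which $A\cong C_0(X)\rtimes G$. We write $\mathcal G_x=s^{-1}(x)$, $S_x$ for the isotropy group at $x$, and $[x]$ for the orbit of $x$. For $K\subset\mathcal G$ put $K\cdot x=r(K\cap\mathcal G_x)$.

An irreducible representation $\sigma$ of $S_x$ induces an irreducible representation $\operatorname{Ind}(x,\sigma)$ of $A$ [12]. The lower and upper relative multiplicities of Archbold and Spielberg [5] are denoted $M_L$ and $M_U$; we recall them in §2. The symbol $\prec$ denotes weak containment.

A sequence $(x_n)$ in $X$ **converges $k$-times** to $z$ if there are $y_n^1,\dots,y_n^k\in[x_n]$ such that

- $y_n^i\to z$ for each $i$, and
- for $i\ne j$ and each compact $K\subset\mathcal G$, eventually $y_n^j\notin K\cdot y_n^i$.

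For group actions with normal stabilisers this is [3, Definition 3.1].

### Previous results

The equivalence of $k$-times convergence, the inequality $M_L\ge k$ and measure accumulation was proved for free actions by Archbold and an Huef [2], and for principal groupoids by Hazlewood and an Huef [11], in both cases with $[z]$ locally closed. For non-free actions it is [3, Theorem 6.1], which assumes that $G$ is abelian, $S_z$ is compact, $S_{x_n}\to S_z$, and $[z]$ is locally closed. For compact groups, and partly for locally proper actions, Archbold and an Huef [4] express multiplicities as branching multiplicities.

The inequality $M_L\ge1$ just means convergence in $\hat A$. Convergence of induced representations has been described for continuously varying stabilisers by Glimm [10], for abelian groups by Williams [20], and for proper actions by Echterhoff and Emerson [8]. Christensen and Neshveyev described it for amenable *étale* groupoids, first with abelian isotropy [6], as conjectured by van Wyk and Williams [19], and then with isotropy of local polynomial growth, or in a somewhat larger class [7].

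### New results

Let $\nu_x$ be the measure on $[x]$ obtained by dividing $\lambda_x$ by a continuous choice of Haar measures on the subgroups (see §7). In the setting of [3], $\nu_x(V)$ is the number written there as $\nu_x(q_x(\phi_x^{-1}(V)))$. Consider the following continuity condition.

> $(*)$ If $n_j\to\infty$, $y_j\in[x_{n_j}]$ and $y_j\to z$, then $S_{y_j}\to S_z$ in the Fell topology.

It always holds in a principal groupoid. For an action of an abelian group it follows from $S_{x_n}\to S_z$.

**Theorem 1.** *Let $z\in X$, let $(x_n)$ be a sequence in $X$, and let $k\ge1$. Consider the following conditions.*

- (a) *$(x_n)$ converges $k$-times to $z$.*
- (b) *$M_L(\operatorname{Ind}(z,1),(\operatorname{Ind}(x_n,1)))\ge k$.*
- (c) *$\liminf_n\nu_{x_n}(V)\ge k\,\nu_z(V)$ for every open neighbourhood $V$ of $z$.*
- (d) *For some $R>k-1$, $\liminf_n\nu_{x_n}(V)\ge R\,\nu_z(V)$ for all sufficiently small open neighbourhoods $V$ of $z$.*
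- (e) *There is a decreasing base of compact neighbourhoods $W_m$ of $z$ with $\liminf_n\nu_{x_n}(W_m)>(k-1)\nu_z(W_m)$ for all $m$.*

*Then:*

1. *(b) always implies (a). If $S_z$ is amenable, (a) and (b) are equivalent.*
2. *If $(*)$ holds, (a)–(d) are equivalent, whatever the group $S_z$. If also $[z]$ is locally closed, they are equivalent to (e).*

The two remaining conditions of [3, Theorem 6.1] involve characters of $G$. They are equivalent to (b) for every abelian action, by [3, Proposition 4.3]. Thus Theorem 1 contains that theorem. For abelian actions, its first four conditions are now equivalent with no hypothesis on the stabilisers or on the orbit. Section 9 shows that neither amenability in part 1 nor $(*)$ in part 2 can be omitted.

We next state the multiplicity formula. Fix $z$, put $S=S_z$, and let
$$\pi=\operatorname{Ind}(z,\sigma),\qquad \pi_n=\operatorname{Ind}(x_n,\sigma_n),$$
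where $\sigma$ and $\sigma_n$ are arbitrary irreducible representations of $S$ and $S_{x_n}$. Let $\omega$ be a free ultrafilter on $\mathbb N$. "For most $n$" means for all $n$ in some member of $\omega$. There is a relative multiplicity $M_\omega$ along $\omega$ (§2), and
$$M_L=\min_\omega M_\omega,\qquad M_U=\sup_\omega M_\omega. \tag{1}$$

Consider sequences $y_n\in[x_n]$ with $y_n\to_\omega z$. Call two of them equivalent if there is a compact $K$ with $y_n'\in K\cdot y_n$ for most $n$. We call the equivalence classes **strands**, and write $\mathcal E_\omega$ for the set of strands. All counts and dimensions take values in $\{0,1,\dots,\infty\}$.

Let $(y_n)$ represent a strand $e$. Choose $t_n\in\mathcal G_{x_n}$ with $r(t_n)=y_n$, and put $H_n=S_{y_n}$ and $\rho_n(h)=\sigma_n(t_n^{-1}ht_n)$. The **ultralimit** $(H,\rho)$ of the pairs $(H_n,\rho_n)$ is defined as follows.

- $H\le S$ is the set of $\omega$-limits of sequences $h_n\in H_n$.
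- $\rho$ acts on those vectors $[v_n]$ of the Hilbert space ultraproduct for which $\|\rho_n(h_n)v_n-v_n\|\to_\omega0$ whenever $h_n\to_\omega z$. This space may be zero.
- $\rho(h)[v_n]=[\rho_n(h_n)v_n]$, where $h_n\to_\omega h$.

Put $\tau_e=\operatorname{Ind}_H^S\rho$. Up to equivalence it depends only on $e$. Finally, put
$$\mu(\sigma,\tau)=\begin{cases}\max\{1,\dim\operatorname{Hom}_S(\sigma,\tau)\}&\text{if }\sigma\prec\tau,\\0&\text{otherwise.}\end{cases}$$

**Theorem 2.** *We always have*
$$M_\omega(\pi,(\pi_n))\ \ge\ \sum_{e\in\mathcal E_\omega}\mu(\sigma,\tau_e).$$
*Equality holds if $S_z$ is amenable, and also if $\mathcal E_\omega$ is finite.*

If $S$ is compact, Frobenius reciprocity turns each summand into $\dim\operatorname{Hom}_H(\sigma|_H,\rho)$. So the formula combines the counting in [2, 3, 11] with the branching multiplicities of [4].

Let $\mathcal Q$ be the space of pairs $(H,\rho)$, with $H$ a closed subgroup of $\mathcal G$ and $\rho\in\hat H$, in Fell's subgroup–representation topology (§8).

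**Theorem 3.** *Let $\Omega\subset\mathcal Q$ be a conjugation-invariant set of pairs of the form $(S_x,\sigma')$. Suppose that $S_z$ is amenable and $\sigma\in\hat S_z$. Then $\operatorname{Ind}(z,\sigma)$ lies in the closure of $\operatorname{Ind}\Omega$ if and only if $\overline\Omega$ contains a pair $(H,\rho)$ with $H\le S_z$ and $\sigma\prec\operatorname{Ind}_H^{S_z}\rho$.*

If $\mathcal G$ is amenable, then so are its isotropy groups, and every primitive ideal of $A$ is induced from one of them [13]. Theorem 3 then describes the topology of all of $\operatorname{Prim}A$. It removes the étale and growth hypotheses from [7, Theorem A]. It also replaces the family of all limit pairs used there by a single pair.

The upper bound in Theorem 2 adapts the nested localisation argument of Lindner and Seidel [14] from the theory of limit operators; see also Špakula and Willett [18].

## 2. Preliminaries

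### Ultrafilters

Sequences need only be defined for most $n$. Fix a compatible metric on $\mathcal G$, and increasing compact sets $K_m\subset\mathcal G$ such that every compact set lies in one of them. We use three elementary facts.

**(D)** If $I_1,I_2,\ldots\in\omega$, there are $m(n)\to_\omega\infty$ with $n\in I_{m(n)}$ for most $n$. Indeed, take the largest $m\le n$ with $n\in I_m$.

**(U)** Every sequence in a compact set has an $\omega$-limit. Hence, if functions $F_n$ are supported in one compact set and $F_n(\gamma_n)\to_\omega0$ for every $\omega$-convergent sequence $(\gamma_n)$, then $\sup|F_n|\to_\omega0$.

**(O)** The map $r$ is open. Hence, if $w_n\to_\omega r(\gamma)$, there are $\gamma_n\to_\omega\gamma$ with $r(\gamma_n)=w_n$. The same holds for $s$.

**Lemma 4.** *$(x_n)$ converges $k$-times to $z$ if and only if $|\mathcal E_\omega|\ge k$ for every $\omega$.*

*Proof.* Let $I_m$ be the set of $n$ for which $[x_n]$ contains points $y^1,\dots,y^k$ within distance $1/m$ of $z$, with $y^j\notin K_m\cdot y^i$ for $i\ne j$. By the diagonal choice in (D), $k$-times convergence is equivalent to every $I_m$ being cofinite. Likewise, $|\mathcal E_\omega|\ge k$ is equivalent to every $I_m$ lying in $\omega$. A set is cofinite exactly when it lies in every free ultrafilter. ∎

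### Multiplicities

Fix a unit vector $\zeta$ for $\pi$, with vector state $\phi$. For a weak\* neighbourhood $U$ of $\phi$, let $d(\pi_n,U)$ be the supremum of the sizes of finite orthonormal families for $\pi_n$ whose vector states lie in $U$. By definition [5],
$$M_L=\inf_U\liminf_n d(\pi_n,U),\qquad M_U=\inf_U\limsup_n d(\pi_n,U).$$
Define $M_\omega=\inf_U\lim_\omega d(\pi_n,U)$. The inequalities $M_L\ge k$, $M_U\ge k$ and $M_\omega\ge k$ say that the sets $\{n:d(\pi_n,U)\ge k\}$ are, respectively, all cofinite, all infinite, and all in $\omega$. These sets are directed downwards, so (1) follows. Also $M_L\ge1$ exactly when $\pi_n\to\pi$ [5].

Let $\Pi_\omega$ be the ultraproduct of the $\pi_n$, acting on the Hilbert space ultraproduct $\mathcal H_\omega$. It may be degenerate. The next lemma is a form of excision of pure states [1], and holds for every separable C\*-algebra.

**Lemma 5.** *There is $a\in A$ with $0\le a\le1$ and $\pi(a)\zeta=\zeta$ such that the following hold.*

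1. *For every representation $\Pi$, the map $T\mapsto T\zeta$ is a bijection from $\operatorname{Hom}_A(\pi,\Pi)$ onto $\ker(1-\Pi(a))$.*
2. *If $\psi_m$ are positive functionals of norm at most $1$ and $\psi_m(a)\to1$, then $\psi_m\to\phi$ weak\*.*
3. *$M_\omega=\dim\ker(1-\Pi_\omega(a))$. Moreover $M_\omega\ge k$ if, for every $\varepsilon>0$, there are $k$ orthonormal vectors $\xi\in\mathcal H_\omega$ with $\langle\Pi_\omega(a)\xi,\xi\rangle>1-\varepsilon$.*

*Proof.* Let $\mathcal L=\{l\in A:\pi(l)\zeta=0\}$. By Kadison's transitivity theorem, $b\mapsto\pi(b)\zeta$ induces a Banach space isomorphism of $A/\mathcal L$ onto the space of $\pi$, and there is $0\le c\le1$ in $A$ with $\pi(c)\zeta=\zeta$. Choose $(l_j)_{j\ge1}$ dense in the unit ball of $\mathcal L$, and put
$$a=c\Big(1-\sum_j2^{-j}l_j^*l_j\Big)c.$$
If $\Pi(a)\xi=\xi$, then $\Pi(c)\xi=\xi$ and $\Pi(\mathcal L)\xi=0$. So $\pi(b)\zeta\mapsto\Pi(b)\xi$ is a bounded intertwiner taking $\zeta$ to $\xi$. This proves part 1.

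Intertwiners from $\pi$ are multiples of isometries. By the GNS construction, $\phi$ is therefore the only positive functional of norm at most $1$ taking the value $1$ at $a$. Weak\* compactness gives part 2.

Thus the sets $\{\psi:\psi(a)>1-\varepsilon\}$ form a neighbourhood base at $\phi$ among states. If $M_\omega\ge k$, then (D) gives $k$ orthonormal vectors in $\ker(1-\Pi_\omega(a))$. Conversely, by Gram–Schmidt, every finite orthonormal family in $\mathcal H_\omega$ is represented by families that are orthonormal for most $n$. This proves part 3. ∎

In particular, $M_\omega$ does not depend on $\zeta$. Also, $\pi\prec\Pi$ if and only if $\|\Pi(a)\|=1$.

### Subgroups

Let $\Sigma$ be the space of closed subgroups of $\mathcal G$ with the Fell topology. The subgroups whose units lie in a given compact set form a compact metrisable set. There are left Haar measures $\alpha_H$ such that $H\mapsto\int f\,d\alpha_H$ is continuous for each $f\in C_c(\mathcal G)$ [17, §1]. Fix any such choice, and let $\Delta_H$ be the modular function of $H$.

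If the units of subgroups $H_n$ converge along $\omega$, then $H_n\to_\omega H$ in $\Sigma$, where $H$ is the set of $\omega$-limits of sequences $h_n\in H_n$. Suppose that $F_n\in C(H_n)$ and $F\in C(H)$ are supported in one compact set, and that $F_n(h_n)\to_\omega F(h)$ whenever $h_n\to_\omega h$. Then
$$\int F_n\,d\alpha_{H_n}\to_\omega\int F\,d\alpha_H. \tag{2}$$
To see this, extend $F$ to an element of $C_c(\mathcal G)$ and apply (U) to $F_n-F$. Applying (2) to right translates of a fixed function shows that $\Delta_{H_n}(h_n)\to_\omega\Delta_H(h)$ whenever $h_n\to_\omega h$.

We now check the definition of the ultralimit, which makes sense for any closed subgroups $H_n$ whose units tend to $z$ along $\omega$. The space of $\rho$ is closed. Suppose $h_n,h_n'\to_\omega h$ and $k_n\to_\omega z$. Then $h_n^{-1}h_n'\to_\omega z$ and $h_n^{-1}k_nh_n\to_\omega z$. Hence $\rho(h)$ is well defined and preserves this space.

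Given a vector $v=[v_n]$ for $\rho$ and $\varepsilon>0$, there is an open neighbourhood $O$ of $z$ in $\mathcal G$ such that
$$\sup_{h\in H_n\cap O}\|\rho_n(h)v_n-v_n\|\le\varepsilon\quad\text{for most }n.$$
Otherwise (D) would contradict the defining property of $v$. It follows that $\|\rho(h)v-v\|\le\varepsilon$ on $H\cap O$. So $\rho$ is continuous.

Finally, if $(t_n)$ and $(t_n')$ give the same strand, then $t_n'=\gamma_nt_nh_n$ with $h_n\in S_{x_n}$ and $\gamma_n\to_\omega\gamma\in S$. Then $H'=\gamma H\gamma^{-1}$, and $[\sigma_n(h_n)]$ is an equivalence between $\rho'$ and $\rho(\gamma^{-1}\,\cdot\,\gamma)$. Hence $\tau_e$ is well defined.

## 3. Induced representations

Let $H\le S_x$ be closed, and let $\rho$ be a representation of $H$ on $\mathcal H_\rho$. For a function $F$ on $\mathcal G_x$ put $F^H(\gamma)=\int F(\gamma h)\,d\alpha_H(h)$. Choose a Bruhat function $\beta$ on $\mathcal G_x$. Thus $\beta\ge0$ is continuous, $\beta^H=1$, and $\operatorname{supp}\beta\cap KH$ is compact for compact $K$.

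The representation $\Pi=\operatorname{Ind}(H,\rho)$ acts on the strongly measurable functions $\xi:\mathcal G_x\to\mathcal H_\rho$ with
$$\xi(\gamma h)=\Delta_H(h)^{1/2}\rho(h)^{-1}\xi(\gamma),\qquad\|\xi\|^2=\int\beta(\gamma)\|\xi(\gamma)\|^2\,d\lambda_x(\gamma)<\infty.$$
It is given by
$$(\Pi(b)\xi)(\gamma)=\int b(\gamma\eta^{-1})\xi(\eta)\,d\lambda_x(\eta)\qquad(b\in C_c(\mathcal G)).$$
For Borel $F\ge0$, Fubini's theorem and invariance give
$$\int F(\gamma)\|\xi(\gamma)\|^2\,d\lambda_x(\gamma)=\int F^H(\gamma)\beta(\gamma)\|\xi(\gamma)\|^2\,d\lambda_x(\gamma). \tag{3}$$

For $f$ in $C_c(\mathcal G)$ or $C_c(\mathcal G_x)$, and $v\in\mathcal H_\rho$, put
$$(T_fv)(\gamma)=\int_Hf(\gamma h)\rho(h)v\,\Delta_H(h)^{-1/2}\,d\alpha_H(h).$$
The same change of variables gives
$$T_f^*\xi=\int\bar f\,\xi\,d\lambda_x,\qquad T_{f'}^*T_f=\int_H(f'^**f)(h)\rho(h)\Delta_H(h)^{-1/2}\,d\alpha_H(h),\qquad\Pi(b)T_f=T_{b*f}. \tag{4}$$
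The first formula shows that the vectors $T_fv$ span a dense subspace. The other two show that $f\otimes v\mapsto T_fv$ identifies this model with the Rieffel-induced representation of [12].

We write $\operatorname{Ind}(x,\rho)$ when $H=S_x$. Induction in stages [12] says that
$$\operatorname{Ind}(H,\rho)\cong\operatorname{Ind}(x,\operatorname{Ind}_H^{S_x}\rho).$$

A bounded Borel function $g$ on $X$ acts by multiplication by $g\circ r$. We say that $\xi$ is *supported in* $B\subset X$ if $1_B\xi=\xi$. The algebra $C_b(X)$ acts through multipliers of $A$. So every intertwiner of induced representations intertwines $C_b(X)$, and hence also $1_C$ for compact $C$.

For $t\in\mathcal G_x$, a scalar multiple of $\xi\mapsto\xi(\,\cdot\,t)$ is a unitary equivalence from $\operatorname{Ind}(x,\rho)$ to $\operatorname{Ind}(r(t),\rho(t^{-1}\cdot t))$. It commutes with all the multiplication operators, and we use it as an identification.

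We shall use the following construction twice. Let $K\subset\mathcal G_z$ be compact, let $C=r(K)$, and let $f,f'\in C_c(\mathcal G_z)$. There is $b\in C_c(\mathcal G)$ such that
$$b(\eta\gamma^{-1})=\int_Sf(\eta h)\overline{f'(\gamma h)}\,d\alpha_S(h)\qquad(\eta,\gamma\in\mathcal G_z,\ r(\gamma)\in C). \tag{5}$$
Indeed, the right side depends only on $\eta\gamma^{-1}$, and it is continuous and compactly supported on $\mathcal G_z\times K$. The map $(\eta,\gamma)\mapsto\eta\gamma^{-1}$ is a proper surjection of $\mathcal G_z\times K$ onto the closed set $s^{-1}(C)$. So (5) defines an element of $C_c(s^{-1}(C))$, which we extend by Tietze's theorem. If $f,f'\ge0$, we may take $b\ge0$.

**Lemma 6.** *Let $\tau$ be a representation of $S$, and put $\Pi=\operatorname{Ind}(z,\tau)$.*

1. *$\dim\operatorname{Hom}_A(\pi,\Pi)=\dim\operatorname{Hom}_S(\sigma,\tau)$. If $\sigma\prec\tau$, then $\pi\prec\Pi$.*
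2. *Let $C=r(K)$ with $K\subset\mathcal G_z$ compact. Let $\zeta$ be a unit vector for $\pi$, and let $(\zeta_m)$ be a bounded sequence of vectors for $\Pi$, all supported in $C$. If the vector functionals of the $\zeta_m$ converge weak\* to that of $\zeta$, then $\sigma\prec\tau$.*

*Proof.* Let $E$ be the Hilbert $C^*(S)$-module completing $C_c(\mathcal G_z)$, so that $\Pi$ acts on $E\otimes_\tau\mathcal H_\tau$. Rieffel induction preserves weak containment, which gives the second assertion of part 1.

If $v\ne0$, then $T_fv\ne0$ for suitable $f\ge0$ concentrated near $z$. Thus no nonzero representation induces to zero, and so $E$ is full. Hence $E$ is a Morita equivalence between $\mathbb K(E)$ and $C^*(S)$. Induction from $C^*(S)$ to $\mathbb K(E)$ therefore preserves intertwiner spaces, and preserves weak containment in both directions [15, §3.3].

The rank-one operators of $\mathbb K(E)$ act as $T_fT_{f'}^*$. With $b$ as in (5), the formulas above give
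$$T_fT_{f'}^*1_C=\Pi(b)1_C, \tag{6}$$
and $b$ does not depend on $\tau$. If $K\supset\operatorname{supp}f'$, the left side is $T_fT_{f'}^*$. So every $A$-intertwiner intertwines $\mathbb K(E)$, and therefore has the form $1\otimes T$ with $T\in\operatorname{Hom}_S(\sigma,\tau)$. Conversely, every such operator intertwines $A$. This proves part 1.

In part 2, equation (6) shows that the vector functionals also converge on $\mathbb K(E)$. The representation of $\mathbb K(E)$ induced from $\sigma$ is irreducible, so it is weakly contained in the one induced from $\tau$. Hence $\sigma\prec\tau$. ∎

The support condition in part 2 is what allows us to treat orbits that are not locally closed.

## 4. The contribution of one strand

Let $(y_n)$ represent a strand $e$, with pairs $(H_n,\rho_n)$ and ultralimit $(H,\rho)$. Identify $\pi_n$ with $\operatorname{Ind}(y_n,\rho_n)$. Put
$$\Pi_e=\operatorname{Ind}(H,\rho)\cong\operatorname{Ind}(z,\tau_e).$$
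For compact $K\subset\mathcal G$, let $P_K^e$ be the projection $[\xi_n]\mapsto[1_{K\cdot y_n}\xi_n]$ on $\mathcal H_\omega$.

**Lemma 7.** *The formula $J_eT_f[v_n]=[T_fv_n]$, for $f\in C_c(\mathcal G)$, defines an isometry from the space of $\Pi_e$ into $\mathcal H_\omega$. It intertwines $A$ and $C_b(X)$. Distinct strands give orthogonal ranges. Moreover,*
$$P_K^e\,\Pi_\omega(b)(1-J_eJ_e^*)=0\qquad(b\in A,\ K\text{ compact}). \tag{7}$$

*Proof.* By (2) and the middle formula of (4),
$$\langle T_fv_n,T_{f'}v_n'\rangle\to_\omega\langle T_f[v_n],T_{f'}[v_n']\rangle.$$
So $J_e$ is a well-defined isometry. It intertwines the two actions because $\Pi(b)T_f=T_{b*f}$ and $gT_f=T_{(g\circ r)f}$.

The vector $T_fv_n$ is supported in $(\operatorname{supp}f)\cdot y_n$. If $(y_n')$ represents another strand and $K$ is compact, then $K\cdot y_n$ and $K\cdot y_n'$ are disjoint for most $n$. This gives orthogonality.

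To prove (7), fix $K$. Put $K'=KN$, where $N$ is a compact neighbourhood of $z$ in $\mathcal G$. We have $(1_K)^{H_n}\le\alpha_{H_n}(K^{-1}K)$. Also $(1_{K'})^{H_n}(\gamma)\ge\alpha_{H_n}(N)$ when $r(\gamma)\in K\cdot y_n$. By (3) and the continuity of the Haar measures, there is a constant $c$ such that, for most $n$ and all vectors $\xi$ for $\pi_n$,
$$\int_K\|\xi(\gamma)\|^2\,d\lambda_{y_n}\le c\|\xi\|^2,\qquad\|1_{K\cdot y_n}\xi\|^2\le c\int_{K'}\|\xi(\gamma)\|^2\,d\lambda_{y_n}. \tag{8}$$
Recall also that $\sup_x\lambda_x(L)<\infty$ for every compact $L$.

Let $\xi=[\xi_n]$ be orthogonal to the range of $J_e$. By the first inequality in (8), the integrals of $\|\xi_n(\cdot)\|$ over any fixed compact set are bounded for most $n$.

Take $f\in C_c(\mathcal G)$ and put $v_n=T_f^*\xi_n$. This sequence is bounded for most $n$. For $h_n\in H_n$,
$$\rho_n(h_n)^{-1}v_n=\Delta_{H_n}(h_n)^{-1/2}\int\overline{f(\gamma h_n^{-1})}\,\xi_n(\gamma)\,d\lambda_{y_n}(\gamma).$$
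If $h_n\to_\omega z$, then (U) shows that this vector differs from $v_n$ by a vector tending to zero along $\omega$. Thus $v=[v_n]$ lies in the space of $\rho$, and
$$\|v\|^2=\lim_\omega\langle T_fv_n,\xi_n\rangle=\langle J_eT_fv,\xi\rangle=0.$$
We have shown that
$$\Big\|\int f\,\xi_n\,d\lambda_{y_n}\Big\|\to_\omega0\qquad(f\in C_c(\mathcal G)). \tag{9}$$

Now let $b\in C_c(\mathcal G)$, and let $\gamma_n\in K'\cap\mathcal G_{y_n}$ have $\omega$-limit $\gamma$. Choose $f\in C_c(\mathcal G)$ with $f(\eta)=b(\gamma\eta^{-1})$ on $\mathcal G_z$. By (U),
$$\sup_{\eta\in\mathcal G_{y_n}}|b(\gamma_n\eta^{-1})-f(\eta)|\to_\omega0.$$
So (9) gives $\|(\pi_n(b)\xi_n)(\gamma_n)\|\to_\omega0$. Hence $\pi_n(b)\xi_n$ tends to zero uniformly on $K'\cap\mathcal G_{y_n}$. The second inequality in (8) gives $P_K^e\Pi_\omega(b)\xi=0$. Density of $C_c(\mathcal G)$ in $A$ proves (7). ∎

## 5. Localisation

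Amenability enters the proof of Theorem 2 only through the next lemma. The nearby isotropy groups need not be amenable.

**Lemma 8.** *Suppose that $S$ is amenable. Let $C=r(K)$ with $K\subset\mathcal G_z$ compact, let $a=a^*\in A$, and let $\varepsilon>0$. There are an open set $V\supset C$ in $X$ and a compact set $L\subset\mathcal G$ with the following property.*

*Let $\Pi=\operatorname{Ind}(x,\rho)$, for any $x$ and $\rho$, and let $\xi$ be a unit vector supported in a Borel set $B\subset V\cap[x]$. Then there are a Borel set $B'\subset B$ and a unit vector $\xi'$ supported in $B'$ such that*
$$B'\subset L\cdot y\ \text{ for every }y\in B',\qquad\langle\Pi(a)\xi',\xi'\rangle\ge\langle\Pi(a)\xi,\xi\rangle-\varepsilon.$$

*Proof.* Choose $b=b^*\in C_c(\mathcal G)$ with $\|a-b\|\le\varepsilon/4$, and put $Q=\operatorname{supp}b$. Choose $\delta>0$ with $\delta\,\||b|\|_A\le\varepsilon/2$, where $|b|$ is the pointwise absolute value.

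*Step 1: an almost invariant probability density near $C$.* Choose $f'\ge0$ in $C_c(\mathcal G_z)$ with $(f')^S=1$ on $KS$. Put
$$D=S\cap(K\cup QK)^{-1}\operatorname{supp}f',$$
a compact subset of $S$. By Reiter's condition, there is a probability density $u\in C_c(S)$ with $\|u(h^{-1}\cdot)-u\|_1\le\delta/3$ for $h\in D$. Take any probability density $f_1\in C_c(\mathcal G_z)$, and put
$$f(\eta)=\int_Sf_1(\eta h)u(h)\,d\alpha_S(h).$$
Then $f\in C_c(\mathcal G_z)$ is a probability density, and $\|f(\cdot\,h)-f\|_{L^1(\lambda_z)}\le\delta/3$ for $h\in D$.

Let $p\ge0$ in $C_c(\mathcal G)$ be obtained from $f,f'$ by (5). Define
$$\theta(q)=\int|p(\eta q^{-1})-p(\eta)|\,d\lambda_{s(q)}(\eta)\qquad(q\in\mathcal G).$$
If $\gamma\in K\cup QK$ and $r(\gamma)\in C$, then $p(\cdot\,\gamma^{-1})$ is an average of the functions $f(\cdot\,h)$ with $h\in D$. It therefore has integral $1$ and lies within $\delta/3$ of $f$ in $L^1(\lambda_z)$. In particular, $\lambda_y(p)=1$ for $y\in C$.

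If $q\in Q$ and $r(q),s(q)\in C$, choose $\gamma\in K$ with $r(\gamma)=s(q)$. Then
$$\theta(q)=\|p(\cdot\,(q\gamma)^{-1})-p(\cdot\,\gamma^{-1})\|_1<\delta.$$

Replace $p(\eta)$ by $p(\eta)/\max\{\frac12,\lambda_{s(\eta)}(p)\}$, which changes nothing on $s^{-1}(C)$. The functions $y\mapsto\lambda_y(p)$ and $\theta$ are continuous, and $C$ and $Q$ are compact. So there is an open set $V\supset C$ such that
$$\lambda_y(p)=1\quad(y\in V),\qquad\theta(q)<\delta\quad(q\in Q,\ r(q),s(q)\in V). \tag{10}$$
Let $P=\operatorname{supp}p$, and let $N$ be a compact neighbourhood of $r(P)$ in $\mathcal G$. Put $L=P^{-1}NN^{-1}P$.

*Step 2: a partition of unity on the orbit.* If $t\in\mathcal G_x$ and $r(t)\in r(P)$, then $Nt$ is a neighbourhood of $t$ in $\mathcal G_x$. By second countability, $r(P)\cap[x]$ is covered by countably many sets $N\cdot w_j$. Partition it into Borel sets $Y_j\subset N\cdot w_j$, and put
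$$\psi_j(y)=\Big(\int p(\eta)1_{Y_j}(r(\eta))\,d\lambda_y(\eta)\Big)^{1/2}.$$
Then $\sum_j\psi_j^2=1$ on $V\cap[x]$, and $\psi_j$ vanishes outside $P^{-1}N\cdot w_j$. If $q\in Q$ has both endpoints in $V\cap[x]$, then
$$0\le1-\sum_j\psi_j(r(q))\psi_j(s(q))=\tfrac12\sum_j|\psi_j(r(q))-\psi_j(s(q))|^2\le\tfrac12\sum_j|\psi_j(r(q))^2-\psi_j(s(q))^2|\le\tfrac12\theta(q)<\delta.$$

*Step 3: choosing one piece.* The scalar function $|\xi|:\gamma\mapsto\|\xi(\gamma)\|$ is a unit vector for $\operatorname{Ind}(x,1)$. The integral formula for $\Pi(b)$ and Step 2 give
$$\Big|\langle\Pi(b)\xi,\xi\rangle-\sum_j\langle\Pi(b)\psi_j\xi,\psi_j\xi\rangle\Big|\le\delta\,\big\langle\operatorname{Ind}(x,1)(|b|)\,|\xi|,|\xi|\big\rangle\le\varepsilon/2.$$
Since $\sum_j\|\psi_j\xi\|^2=1$, some vector $\xi'=\psi_j\xi/\|\psi_j\xi\|$ satisfies $\langle\Pi(b)\xi',\xi'\rangle\ge\langle\Pi(b)\xi,\xi\rangle-\varepsilon/2$. Take $B'=B\cap\{\psi_j>0\}$. ∎

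## 6. Proof of Theorem 2

Choose the unit vector $\zeta$ for $\pi$ to be of the form $T_fv$. It is supported in a set $C=r(K)$ with $K\subset\mathcal G_z$ compact. Let $\phi$ be its vector state, and let $a$ be given by Lemma 5. By Lemmas 5 and 6,
$$\dim\ker(1-\Pi_e(a))=\dim\operatorname{Hom}_S(\sigma,\tau_e)\le\mu(\sigma,\tau_e). \tag{11}$$

**Lower bound.** If $\sigma\prec\tau_e$, then $\pi\prec\Pi_e$, so $\|\Pi_e(a)\|=1$. Combine this with the equality in (11). For every finite $l\le\mu(\sigma,\tau_e)$ and every $\varepsilon>0$, there are $l$ orthonormal vectors $\xi$ with $\langle\Pi_e(a)\xi,\xi\rangle>1-\varepsilon$. The isometries $J_e$ have orthogonal ranges, so Lemma 5(3) gives the lower bound.

**Upper bound.** Assume that $\mathcal E_\omega$ is finite or that $S$ is amenable. Suppose, for a contradiction, that $M_\omega>\sum_e\mu(\sigma,\tau_e)$. The sum is then finite.

If $\mathcal E_\omega$ is finite, put $\mathcal F=\mathcal E_\omega$. Otherwise put $\mathcal F=\{e:\sigma\prec\tau_e\}$. In both cases $\mathcal F$ is finite. Choose representatives $(y_n^e)$ for $e\in\mathcal F$.

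*Step 1: a vector that avoids $\mathcal F$.* Each $J_e^*$ maps $\ker(1-\Pi_\omega(a))$ into $\ker(1-\Pi_e(a))$. By (11) and a dimension count, there is a unit vector $\xi=[\xi_n]$ with
$$\Pi_\omega(a)\xi=\xi,\qquad J_e^*\xi=0\quad(e\in\mathcal F).$$
By (7), $P_{K_m}^e\xi=0$ for all $m$ and all $e\in\mathcal F$.

By Lemma 5, $\xi=T\zeta$ for an intertwiner $T$. If $g\in C_b(X)$ vanishes on $C$, then $g\xi=\Pi_\omega(ga)T\zeta=Tg\zeta=0$. Hence $\|1_{X\setminus V}\xi_n\|\to_\omega0$ for every open $V\supset C$.

Choose decreasing open sets $V_m\supset C$, with $V_m$ within distance $1/m$ of $C$. If $S$ is amenable, choose them so small that Lemma 8 holds with $\varepsilon=2^{-m}$, the set $V_m$, and some compact set $L_m$. Put
$$B_{n,m}=(V_m\cap[x_n])\setminus\bigcup_{e\in\mathcal F}K_m\cdot y_n^e.$$
For each $m$ we have $\|\xi_n-1_{B_{n,m}}\xi_n\|\to_\omega0$. By (D), there are $m(n)\to_\omega\infty$ and, for most $n$, unit vectors $\xi_n'$ supported in $B_n:=B_{n,m(n)}$ such that
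$$\langle\pi_n(a)\xi_n',\xi_n'\rangle\ge1-2^{-m(n)}. \tag{12}$$
In particular, $B_n$ is nonempty for most $n$.

*Step 2: any choice of points $w_n\in B_n$ gives a strand outside $\mathcal F$.* The sequence $(w_n)$ has an $\omega$-limit in $C$, say $r(\gamma)$ with $\gamma\in K$. By (O), there are $\gamma_n\to_\omega\gamma$ with $r(\gamma_n)=w_n$. The points $y_n=s(\gamma_n)$ lie in $[x_n]$ and tend to $z$, so they represent a strand $e$. If $N$ is a compact neighbourhood of $\gamma$, then
$$w_n\in N\cdot y_n\quad\text{for most }n. \tag{13}$$
If $e$ belonged to $\mathcal F$, we would have $w_n\in K_m\cdot y_n^e$ for some fixed $m$ and most $n$. This contradicts $w_n\in B_n$. So $e\notin\mathcal F$.

When $\mathcal E_\omega$ is finite, this is already a contradiction. From now on $S$ is amenable. We shall choose the $w_n$ so that $\sigma\prec\tau_e$.

*Step 3: nested localisation.* Start with $\xi_n'$ and $B_n$, and apply Lemma 8 successively for $m=m(n),m(n)-1,\dots,1$. This is allowed because the $V_m$ decrease. We obtain Borel sets
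$$D_{n,1}\subset D_{n,2}\subset\dots\subset D_{n,m(n)}\subset B_n$$
and unit vectors $\xi_{n,m}$ supported in $D_{n,m}$. They satisfy $D_{n,m}\subset L_m\cdot w$ for every $w\in D_{n,m}$. By (12),
$$\langle\pi_n(a)\xi_{n,m},\xi_{n,m}\rangle\ge1-2^{-m(n)}-\sum_{j=m}^{m(n)}2^{-j}=1-2^{1-m}.$$

Choose $w_n\in D_{n,1}$, and let $(y_n)$, $e$ and $N$ be as in Step 2. For each fixed $m$, the unit vector $\xi^m=[\xi_{n,m}]$ is defined. By (13), $D_{n,m}\subset L_mN\cdot y_n$ for most $n$. Therefore $P^e_{L_mN}\xi^m=\xi^m$.

Taking adjoints in (7) shows that $\Pi_\omega(a)\xi^m$ lies in the range of $J_e$. Put $\zeta_m=J_e^*\xi^m$. Then $\|\zeta_m\|\le1$ and
$$\langle\Pi_e(a)\zeta_m,\zeta_m\rangle=\langle\Pi_\omega(a)\xi^m,\xi^m\rangle\ge1-2^{1-m}.$$
By Lemma 5(2), the vector functionals of the $\zeta_m$ converge to $\phi$.

Finally, let $g=\min\{1,\operatorname{dist}(\cdot,C)\}$. Since $\xi_{n,m}$ is supported in $V_{m(n)}$, we have $g\xi^m=0$. Hence $g\zeta_m=0$, which says that $\zeta_m$ is supported in $C$. Lemma 6(2) now gives $\sigma\prec\tau_e$. This contradicts $e\notin\mathcal F$. ∎

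## 7. Proof of Theorem 1

### Conditions (a) and (b)

Take $\sigma$ and all $\sigma_n$ trivial. Then each $\tau_e$ has the form $\operatorname{Ind}_H^S1$. Its space of invariant vectors has dimension at most one, so $\mu(1,\tau_e)\le1$.

If (a) fails, Lemma 4 gives $\omega$ with $|\mathcal E_\omega|<k$. Theorem 2 then gives $M_\omega<k$, so (b) fails.

If $S$ is amenable, then $1\prec\operatorname{Ind}_H^S1$ for every closed subgroup $H$: push Reiter densities forward to $S/H$ and take square roots. If $(*)$ holds, then $H=S$ for every strand, because $(z,H)$ is the limit of a subsequence of $(y_n,S_{y_n})$. In either case $\mu(1,\tau_e)=1$ for every $e$. By Theorem 2, $M_\omega\ge|\mathcal E_\omega|$. Lemma 4 and (1) now show that (a) implies (b).

### The orbit measures

For a Borel function $f\ge0$ on $\mathcal G$ and $x\in X$, define a function $f_x$ on $[x]$ by
$$f_x(r(\gamma))=\int_{S_{r(\gamma)}}f(h^{-1}\gamma)\,d\alpha_{S_{r(\gamma)}}(h)\qquad(\gamma\in\mathcal G_x).$$
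The measure $\nu_x$ is the unique Borel measure on $[x]$ such that
$$\lambda_x(f)=\int f_x\,d\nu_x\quad\text{for all such }f. \tag{14}$$

To construct it, define a continuous function $c>0$ on $\mathcal G_x$ by $(\operatorname{Ad}\gamma)_*\alpha_{S_x}=c(\gamma)\alpha_{S_{r(\gamma)}}$. Let $\beta$ be a Bruhat function for $S_x$. Since
$$c(\gamma)f_x(r(\gamma))=\int_{S_x}f(\gamma h^{-1})\,d\alpha_{S_x}(h),$$
the measure $r_*(\beta c\,\lambda_x)$ satisfies (14). Also $c(\gamma h)=c(\gamma)\Delta_{S_x}(h)$, so $(\beta c)_x=1$. Taking $f=(g\circ r)\beta c$ in (14) gives uniqueness. By uniqueness and right invariance, $\nu_x$ depends only on $[x]$. We regard it as a measure on $X$. Every neighbourhood of $z$ has positive $\nu_z$-measure.

**Lemma 9.** *Assume $(*)$, and put $\kappa=|\mathcal E_\omega|$. With the convention $0\cdot\infty=0$:*

1. *$\lim_\omega\nu_{x_n}(V)\ge\kappa\,\nu_z(V)$ for every open set $V$.*
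2. *If $\kappa<\infty$, there is a neighbourhood $V_0$ of $z$ such that, for every compact $W\subset V_0$, the limit $\lim_\omega\nu_{x_n}(W)$ is finite and at most $\kappa\,\nu_z(W)$.*

*Proof.* Let $K\subset\mathcal G_z$ be compact, let $V\supset r(K)$ be open, and let $0<\varepsilon<1$. There is $f\ge0$ in $C_c(\mathcal G)$, supported in $r^{-1}(V)$, with
$$1_{r(K)}\le f_z\le1,\qquad\nu_z(r(K))\le\lambda_z(f)\le\nu_z(r(K))+\varepsilon<\infty.$$
To obtain it, multiply $\beta c$ by a cutoff in $C_c(\mathcal G_z/S)$ equal to one on the image of $K$, and extend to $\mathcal G$. Then multiply by $g\circ r$, where $g$ is a cutoff equal to one on $r(K)$ and supported in $V$. The upper estimate on $\lambda_z(f)$ follows by dominated convergence as $g$ decreases to $1_{r(K)}$.

Let $(y_n)$ represent a strand, and suppose $\gamma_n\in\mathcal G_{y_n}$ and $\gamma_n\to_\omega\gamma$. By $(*)$,
$$S_{r(\gamma_n)}=\gamma_nS_{y_n}\gamma_n^{-1}\to_\omega S_{r(\gamma)}.$$
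So (2) gives
$$f_{y_n}(r(\gamma_n))\to_\omega f_z(r(\gamma)). \tag{15}$$

*Part 1.* The function $f_{y_n}$ vanishes outside $(\operatorname{supp}f)\cdot y_n\subset V$. By (15) and compactness, $f_{y_n}\le1+\varepsilon$ for most $n$. By (14),
$$(1+\varepsilon)\lim_\omega\nu_{x_n}((\operatorname{supp}f)\cdot y_n)\ge\lim_\omega\lambda_{y_n}(f)=\lambda_z(f)\ge\nu_z(r(K)).$$
For finitely many distinct strands, the sets $(\operatorname{supp}f)\cdot y_n$ are disjoint for most $n$. Add the inequalities, let $\varepsilon\to0$, and let $K$ exhaust $\mathcal G_z\cap r^{-1}(V)$.

*Part 2.* There are a neighbourhood $V_0$ of $z$ and a compact set $L$ such that
$$V_0\cap[x_n]\subset\bigcup_{e\in\mathcal E_\omega}L\cdot y_n^e\quad\text{for most }n.$$
Otherwise (D) would produce another strand. Given a compact $W\subset V_0$, put $L'=L\cap r^{-1}(W)$, and choose $f$ as above for $K=L'\cap\mathcal G_z$. By (15) and compactness, $f_{y_n^e}\ge1-\varepsilon$ on $L'\cdot y_n^e$ for most $n$. Hence
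$$(1-\varepsilon)\lim_\omega\nu_{x_n}(L'\cdot y_n^e)\le\lambda_z(f)\le\nu_z(r(K))+\varepsilon.$$
Sum over $e$ and let $\varepsilon\to0$. This gives $\lim_\omega\nu_{x_n}(W)\le\kappa\,\nu_z(r(K))<\infty$, and $r(K)\subset W$. ∎

### Conditions (c)–(e)

Assume $(*)$. Lemmas 4 and 9(1) give (a)⇒(c), and (c)⇒(d) is trivial.

Suppose (a) fails, so that $\kappa\le k-1$ for some $\omega$. Lemma 9(2) shows at once that (e) fails. Suppose that (d) held. The finiteness in Lemma 9(2) would force $\nu_z$ to be finite near $z$. All but countably many small closed balls $W$ about $z$ would then satisfy
$$0<\nu_z(\operatorname{int}W)=\nu_z(W)<\infty. \tag{16}$$
For such a ball,
$$R\,\nu_z(W)\le\lim_\omega\nu_{x_n}(W)\le(k-1)\nu_z(W),$$
which is impossible. So each of (d) and (e) implies (a).

Finally, suppose $[z]$ is locally closed. Then $\mathcal G_z/S\to[z]$ is a homeomorphism [16, Theorem 2.1]. Hence some $r(K)$, with $K\subset\mathcal G_z$ compact, is a neighbourhood of $z$ in $[z]$. So $\nu_z$ is finite near $z$. Applying (c) to the interiors of a shrinking sequence of compact balls satisfying (16) gives (e). ∎

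## 8. Proof of Theorem 3

Let $\mathcal B$ be the C\*-algebra of the group bundle $\{(H,h):h\in H\in\Sigma\}$, with Haar system $(\alpha_H)$. It is separable, and its spectrum is the set $\mathcal Q$. This defines the topology on $\mathcal Q$ [9, 17]. The pairs with $H\le S$ form a closed subspace $\mathcal Q_S$, which is the corresponding space for the group $S$. Conjugation by elements of $S$ acts on $\mathcal Q_S$ by homeomorphisms.

For any representation $\rho$ of $H$, put
$$\operatorname{supp}\rho=\{(H,\rho')\in\mathcal Q:\rho'\prec\rho\}.$$
Then $\rho$ is weakly equivalent to its support. We need two observations.

**(i)** *If a closed set $Z\subset\mathcal Q$ contains $(H_n,\rho_n)$ for most $n$, then it contains the support of their ultralimit.*

Indeed, by (2), each vector functional of the ultralimit on $\mathcal B$ is an $\omega$-limit of vector functionals of the $\rho_n$.

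**(ii)** *If $(H,\rho)\in\overline Z$, then $\operatorname{Ind}(H,\rho)\prec\{\operatorname{Ind}(H',\rho'):(H',\rho')\in Z\}$.*

This is Fell's continuity of induction [9], and it has a short proof here. Given $b\in A$ and $f\in C_c(\mathcal G)$, there is $F\in\mathcal B$ with $T_f^*\operatorname{Ind}(H',\rho')(b)T_f=\rho'(F)$ for all pairs $(H',\rho')$. For $b\in C_c(\mathcal G)$, take $F(H',h)=(f^**b*f)(h)$ and use (4). The general case follows by continuity, since the norms $\|T_f\|$ are bounded uniformly in the pair. Now suppose that $b\ge0$ is killed by all representations induced from $Z$. Then $F$ is killed by $Z$, and hence by $\rho$. As $f$ is arbitrary, $\operatorname{Ind}(H,\rho)(b)=0$. The same argument applies with $S$ in place of $\mathcal G$.

**Sufficiency.** If $(H,\rho)$ is as in the theorem, then Lemma 6, induction in stages and (ii) give
$$\operatorname{Ind}(z,\sigma)\prec\operatorname{Ind}(H,\rho)\prec\operatorname{Ind}\Omega.$$

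**Necessity.** Call $Z\subset\mathcal Q_S$ *good* if it is closed, $S$-invariant, and
$$\sigma\prec\{\operatorname{Ind}_H^S\rho:(H,\rho)\in Z\}.$$
Let $a_0\in C^*(S)$ be given by Lemma 5 for $\sigma$. The last condition says that $\sup_Z\|(\operatorname{Ind}_H^S\rho)(a_0)\|=1$.

*There is a good subset of $\overline\Omega$.* Since $\hat A$ is second countable, there are $(S_{x_n},\sigma_n)\in\Omega$ with $\operatorname{Ind}(x_n,\sigma_n)\to\operatorname{Ind}(z,\sigma)$. By Theorem 2, some strand has an ultralimit $(H,\rho)$ with $\sigma\prec\operatorname{Ind}_H^S\rho$. By (O), every $S$-conjugate of $(H,\rho)$ is the ultralimit for another representative of that strand. By (i), the supports of all these conjugates lie in $\overline\Omega$. The closure of their union is good.

*The intersection of a chain of good sets is good.* By second countability, it suffices to treat a decreasing sequence $(Z_n)$. Choose $(H_n,\rho_n)\in Z_n$ with
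$$\|(\operatorname{Ind}_{H_n}^S\rho_n)(a_0)\|\to1.$$
Let $Y$ be the one-point compactification of $\bigsqcup_nS/H_n$. Consider the representation of $C(Y)\rtimes S$ induced from $\rho_n$ at the base point of $S/H_n$. In it, $S$ acts by $\operatorname{Ind}_{H_n}^S\rho_n$, and each $g\in C(Y)$ acts within $o(1)$ of the scalar $g(\infty)$. By Lemma 5(2), these representations converge to $\operatorname{Ind}(\infty,\sigma)$.

Apply Theorem 2 to $S\ltimes Y$. It gives conjugates of the pairs $(H_n,\rho_n)$ whose ultralimit $(H,\rho)$ satisfies $\sigma\prec\operatorname{Ind}_H^S\rho$. By (i), $\operatorname{supp}\rho\subset\bigcap_nZ_n$. So the intersection is good.

*A single pair suffices.* By Zorn's lemma there is a minimal good set $Z\subset\overline\Omega$. If $Z$ is a union of two closed invariant sets, the criterion using $a_0$ shows that one of them is good, and so equals $Z$. Therefore every nonempty invariant relatively open subset of $Z$ is dense.

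The space $Z$ is the spectrum of a separable C\*-algebra, so it is a second countable Baire space. Intersecting the saturations of the nonempty members of a countable base gives a point $(H,\rho)\in Z$ with dense orbit. Conjugate pairs induce equivalent representations of $S$. By (ii), every representation of $S$ induced from $Z$ is weakly contained in $\operatorname{Ind}_H^S\rho$. Hence $\sigma\prec\operatorname{Ind}_H^S\rho$. ∎

## 9. The hypotheses cannot be omitted

**Amenability in Theorem 1.** Let $G$ be any non-amenable second countable locally compact group. Let it act by translation on its one-point compactification, and take $z=\infty$ and $x_n=1_G$. Since $G$ is not compact, $(x_n)$ converges $k$-times to $z$ for every $k$. However $M_L=0$, because the trivial representation of $G$ is not weakly contained in the regular representation.

Closed subgroups of amenable groups are amenable. Therefore *(a) and (b) are equivalent for all actions of $G$ if and only if $G$ is amenable.*

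**Amenability in Theorems 2 and 3.** Let $G$ be the free group on two generators. Let $(N_n)$ be a decreasing sequence of finite-index normal subgroups with trivial intersection. Take $X=\bigsqcup_nG/N_n\cup\{\infty\}$, $x_n=N_n$ and $z=\infty$. The constant functions on $G/N_n$ show that $\operatorname{Ind}(x_n,1)\to\operatorname{Ind}(z,1)$. But every limit subgroup at $z$ is trivial, so every $\tau_e$ is the regular representation. Thus $M_\omega\ge1$ while the sum in Theorem 2 is zero, and the criterion of Theorem 3 fails.

**Condition $(*)$ for measure accumulation.** Let $\mathbb Z/2$ act on $\mathbb R$ by reflection, with counting measure on all subgroups. Take $x_n=1/n$ and $z=0$. For every neighbourhood $V$ of $0$, eventually $\nu_{x_n}(V)=2=2\nu_z(V)$. So (c) holds with $k=2$. There is only one strand, so (a) and (b) fail for $k=2$.
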